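# Transvections and a small Polish G-group on complete Erdős space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrowolski constructed a small Polish $G$-group homeomorphic to complete Erdős space, solving a problem of Krupiński. We give a simpler proof of this theorem. The acting group is the unit group of a normed ring, and smallness follows from one transvection. Our example has finitely many orbits on $n$-tuples and has $\mathcal{NM}$-rank one, which answers a question of Dobrowolski. We also give a direct proof of his companion theorem on structures without generic orbits.

## 1. Introduction

A *Polish structure* $(X,G)$ is a faithful action of a Polish group $G$ on a set $X$ with closed point stabilizers. It is *small* if $G$ has countably many orbits on $X^n$ for every $n$. It is a *Polish group structure* if $X$ is a group and $G$ acts by automorphisms. If moreover $X$ is a Polish group and the action is continuous, it is a *Polish $G$-group*. We write $G_A$ for the pointwise stabilizer of $A$.

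Krupiński [5] introduced these notions and asked for a small Polish $G$-group that is not zero-dimensional. Dobrowolski [3, §4] answered as follows. (Numbers in [3] refer to the arXiv version.)

**Theorem 1 (Dobrowolski).** *There is a small Polish $G$-group $(H,G)$ such that $H$ is not zero-dimensional. Moreover, $H$ can be taken homeomorphic to complete Erdős space, and so one-dimensional.*

### The known proof

In [3], $H$ is the group of subsets of finite total weight of a countable weighted set, and $G$ is the group of permutations whose support has finite weight. Four things must then be checked:

1. $G$ is completely metrizable in a topology defined by the weights of supports.
2. The group operations are continuous. This needs a tail estimate for conjugation.
3. The action is jointly continuous. This needs a second tail estimate.
4. Orbits over a finite set are determined by cardinalities on the atoms of a Boolean algebra. On the atom of infinite weight, the matching permutation must be chosen with support of finite weight.

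The first two items also follow from a general theorem of Tsankov [7, Theorem 5.3]; see [6]. I know of no other proof of Theorem 1. The example in [3] is not $nm$-stable, and Question 4.4 there asks whether an $nm$-stable example exists.

### What is new

We use a different acting group, consisting of bounded linear maps over $\mathbb F_2$. Items 1–3 are replaced by the formal properties of the operator norm, with no tail estimates. Item 4 is replaced by the formula
$$x\mapsto x+f(x)(a+b)$$
for a linear involution exchanging $a$ and $b$. Section 2 contains the whole proof of Theorem 1. The example has two further properties that the one in [3] lacks.

**Theorem 2.** *In Theorem 1, one can arrange that $G$ has finitely many orbits on every $H^n$ and that $\mathcal{NM}(H)=1$. In particular, $(H,G)$ is $nm$-stable.*

The ingredients are classical. The group $H$ is the summable ideal, a known model of complete Erdős space [2]. The argument that it is not zero-dimensional is a greedy form of Erdős's argument [4]. Operator norms, the topology on a unit group, and transvections are standard. The contribution is their use in place of the permutation group.

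Krupiński's problem is solved below from first principles. To identify the homeomorphism type of $H$, we use the same topological result as [3]. It involves no group or action.

**Fact** ([1, Theorem 3]; see also [2]). *Let $p\ge1$, and let $E_1,E_2,\dots$ be closed zero-dimensional subsets of $\mathbb R$. If $\ell^p\cap\prod_n E_n$ has positive dimension in the norm topology, then it is homeomorphic to complete Erdős space.*

Section 3 proves Theorem 2. Section 4 treats the other result announced in the abstract of [3]. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

### Step 1. The group $H$

For $x=(x_n)_{n\ge1}\in\mathbb F_2^{\mathbb N}$ put
$$|x|=\sum_{n:\,x_n=1}\frac1n,\qquad H=\{x:|x|<\infty\}.$$
Since $|x+y|\le|x|+|y|$, the set $H$ is an $\mathbb F_2$-vector space with the invariant metric $|x-y|$. Reading each $x_n$ as a real number, the map $x\mapsto(x_n/n)_n$ is an isometry onto the closed subset $\ell^1\cap\prod_n\{0,1/n\}$ of $\ell^1$. Hence $H$ is a Polish group.

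We show that no bounded set $U\subseteq H$ containing $0$ is clopen. Let $e_n$ be the $n$th unit vector. Put $u_0=0$ and
$$u_n=\begin{cases}u_{n-1}+e_n&\text{if this point lies in }U,\\ u_{n-1}&\text{otherwise.}\end{cases}$$
All $u_n$ lie in the bounded set $U$. So the sum of $1/n$ over the indices in the first case is finite, and $u_n$ converges to some $u\in H$. Since the harmonic series diverges, the second case occurs infinitely often. Along those indices, the points $u_{n-1}+e_n\notin U$ also converge to $u$. Thus $u$ is a boundary point of $U$.

Therefore $H$ is not zero-dimensional. By the Fact, it is homeomorphic to complete Erdős space.

### Step 2. The group $G$

Let $L$ be the ring of linear maps $T:H\to H$ with
$$\|T\|:=\sup_{x\ne0}\frac{|Tx|}{|x|}<\infty .$$
This norm is subadditive and submultiplicative, so $L$ is a topological ring under the metric $\|S-T\|$. It is complete for the usual reason: a Cauchy sequence $(T_k)$ has a linear pointwise limit $T$, and $\|T_k-T\|\le\sup_{l\ge k}\|T_k-T_l\|\to0$.

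For $n\ge1$ and $v\in H$, let $p_{n,v}(x)=x_nv$. Since $x_n=1$ implies $|x|\ge1/n$, we have $p_{n,v}\in L$ and
$$\|p_{n,v}-p_{n,w}\|\le n\,|v-w|.\tag{1}$$
Fix a countable dense set $D\subseteq H$. Let $R$ be the closure of the countable subring of $L$ generated by $1$ and the maps $p_{n,v}$ with $n\ge1$ and $v\in D$. Then $R$ is a Polish ring. By (1), it contains $p_{n,v}$ for **every** $v\in H$.

Let $G$ be the group of units of $R$. Topologize it by identifying $g$ with the point $(g,g^{-1})$ of the closed set
$$\{(S,T)\in R^2:ST=TS=1\}.$$
Multiplication is $(S,T)(S',T')=(SS',T'T)$, and inversion exchanges the coordinates. So $G$ is a Polish group. By definition, it acts faithfully on $H$ by automorphisms. The action is continuous because
$$|Sx-Ty|\le\|S-T\|\,|x|+\|T\|\,|x-y|.$$
In particular, stabilizers are closed. Thus $(H,G)$ is a Polish $G$-group.

### Step 3. The orbits

Let $A\subseteq H$ be finite. Its linear span $\langle A\rangle$ is finite and is fixed pointwise by $G_A$. We claim that
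$$G_A\text{ is transitive on }H\setminus\langle A\rangle.\tag{2}$$

Let $a,b\notin\langle A\rangle$ be distinct. Choose $N$ so that the projection $\pi:H\to\mathbb F_2^N$ onto the first $N$ coordinates is injective on the finite space $\langle A,a,b\rangle$. The images of $a$ and $b$ in $\mathbb F_2^N/\pi\langle A\rangle$ are nonzero. Over $\mathbb F_2$ they are therefore equal or linearly independent, so some linear functional takes the value $1$ on both. Pulling it back to $H$ gives a finite sum of coordinates $f(x)=\sum_{n\in F}x_n$ with
$$f|_A=0,\qquad f(a)=f(b)=1.$$
Put
$$t(x)=x+f(x)(a+b).$$
Then $t=1+\sum_{n\in F}p_{n,a+b}\in R$. Since $f(a+b)=0$, we have $t^2=1$, so $t\in G$. Finally, $t$ fixes $A$ pointwise and $t(a)=b$. This proves (2).

By (2), the stabilizer of an $n$-tuple has at most $2^n+1$ orbits on $H$. By induction on $n$, the group $G$ has finitely many orbits on $H^n$. So $(H,G)$ is small. ∎

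## 3. Proof of Theorem 2

We recall the definitions from [5]. Let $(X,G)$ be a Polish structure, let $a\in X$, and let $A,B\subseteq X$ be finite. Juxtaposition in subscripts denotes union. The element *$a$ is $nm$-independent from $B$ over $A$* if the set
$$\{g\in G_A:ga\in G_{AB}\,a\}=G_{AB}G_{Aa}$$
is nonmeager in $G_A$. We simply say "independent" and "dependent".

The rank $\mathcal{NM}$ is defined by the following rule: $\mathcal{NM}(a/A)\ge\alpha+1$ if and only if $a$ depends over $A$ on some finite $B\supseteq A$ with $\mathcal{NM}(a/B)\ge\alpha$. One puts $\mathcal{NM}(X)=\sup_a\mathcal{NM}(a/\emptyset)$. The structure is *$nm$-stable* if $\mathcal{NM}(X)<\infty$.

Take $(H,G)$ from Section 2. Only the rank remains to be computed. Let $A\subseteq B\subseteq H$ be finite.

- If $a\notin\langle B\rangle$, then (2) gives $G_Ba=H\setminus\langle B\rangle$, which is open. So $\{g\in G_A:ga\in G_Ba\}$ is a nonempty open subset of $G_A$, and $a$ is independent from $B$ over $A$.
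- If $a\in\langle B\rangle$, then $G_{Ba}=G_B$. So $a$ is independent from every finite set over $B$, and $\mathcal{NM}(a/B)=0$.

Thus every dependent extension has rank $0$, and $\mathcal{NM}(H)\le1$.

For $a\ne0$, the orbit $Ga=H\setminus\{0\}$ is uncountable. The closed subgroup $G_a$ is therefore not open, and so it is nowhere dense. Hence $a$ depends on $\{a\}$ over $\emptyset$, and $\mathcal{NM}(H)=1$. ∎

## 4. Structures without generic orbits

In a Polish group structure, $a$ is *left generic over* a finite set $A$ if, whenever $a$ is independent from $b$ over $A$, the product $ba$ is independent from $A\cup\{b\}$ over $\emptyset$. *Right generic* is defined in the same way using $ab$.

**Theorem 3** (Dobrowolski [3, Corollary 3.3]). *Let $(X,G)$ be a small Polish structure with $X$ uncountable, and let $K$ be a nontrivial countable group. Let $G$ act on $W=\bigoplus_{x\in X}K$ by permuting coordinates. Then $(W,G)$ is a small Polish group structure, and no element is left or right generic over any finite set.*

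The construction and the use of an element with one-point support are Dobrowolski's. His proof transfers independence between $W$ and $X$ and then uses the independence calculus of [5]. We argue directly with cosets. The choice of $b$ below is the standard Baire category argument for independent extensions from [5].

**Proof.** Write $k_x$ for the element with value $k$ at $x$ and the identity elsewhere. The action is by automorphisms, and it is faithful because $K$ is nontrivial. The stabilizer of $w\in W$ contains the closed subgroup $G_{\operatorname{supp}w}$ with finite index, so it is closed.

Each element of $W$ is a finite product of elements $k_x$. Fixing the lengths and the values $k$, and letting the points $x$ vary, exhibits $W^n$ as a countable union of equivariant images of powers of $X$. Hence $(W,G)$ is small. In particular, the stabilizer of any finite subset of $W$ has countably many orbits on $W$.

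We need one observation.

$(*)$ *If $u$ is independent from $B$ over $C$, and $b\in B$ has finite $G_u$-orbit, then $G_Cb$ is countable.*

Indeed, $G_{Cub}$ has finite index in $G_{Cu}$. So finitely many right cosets of $G_{Cb}$ cover the nonmeager subset $G_{CB}G_{Cu}$ of $G_C$. The closed subgroup $G_{Cb}$ is therefore nonmeager in $G_C$, hence open, hence of countable index.

Now fix $a\in W$, a finite $A\subseteq W$, and $k\in K\setminus\{1\}$. As $X$ is uncountable, some $d=k_x$ has uncountable $G_A$-orbit. The double cosets $G_{Ad}\,g\,G_{Aa}$ in $G_A$ correspond to the $G_{Ad}$-orbits on $G_Aa$. There are countably many, so one is nonmeager. For such a $g$, put $b=g^{-1}d$, and write $b=k_y$. Then $G_Ab$ is uncountable, and
$$G_{Ab}G_{Aa}=g^{-1}G_{Ad}\,g\,G_{Aa}$$
is nonmeager in $G_A$. So $a$ is independent from $b$ over $A$.

If $y\in\operatorname{supp}w$, then $G_wb$ is finite, because $G_w$ permutes $\operatorname{supp}w$. Hence $(*)$ gives $y\notin\operatorname{supp}a$. It follows that $y\in\operatorname{supp}c$ for both $c=ab$ and $c=ba$. Since $Gb$ is uncountable, $(*)$ now shows that $c$ depends on $A\cup\{b\}$ over $\emptyset$. So $a$ is neither left nor right generic over $A$. ∎
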